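# The exact range of spin rogue formations in a Heisenberg ferromagnetic ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which directions the spins of a one-dimensional Heisenberg ferromagnet on a ring can take. Every finite-energy solution is confined for all time to a belt on the unit sphere, whose edges are explicit in the arguments of the non-real Floquet eigenvalues. For every spectrum, each direction in the belt is taken by an isospectral field. For a spin helix, the belt is exactly the set of directions reached by arbitrarily small perturbations. Three cases arise, separated by explicit cone angles: protected winding, phase slips, and full local reversal.

## 1 Introduction

The continuous Heisenberg ferromagnet in one dimension is integrable and gauge equivalent to the focusing nonlinear Schrödinger equation (NLSE) [1,2]. The breathers of the NLSE therefore have spin counterparts. These have been followed through their energy density [3] and built on spin-wave backgrounds by Darboux transformations [4]. Rahul and Murugesh [5] gave the explicit spin configuration of one breather on a planar helix and sorted its behavior into three cases. They pointed to periodic boundary conditions for an experimental realization, and left collisions for later study. They subsequently found that this breather changes the number of turns of the chain by two, in the manner of the belt trick [6], and they treated a conical background as well [7].

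For the NLSE, a rogue event is measured by its height. Bertola and Tovbis [8] showed that the maximal height of finite-gap solutions with a given spectrum is the sum of the imaginary parts of the branch points. Wright obtained both extreme values for two-phase solutions, and has recently treated the modified KdV equation [9]. These are the closest precedents for the present work. In the ferromagnet, however, they control only the energy density. They do not give the direction of the spin, which depends nonlocally on the NLSE field. Since a spin has unit length, the natural questions are how far it can turn, whether it can reverse, and whether the chain can lose its winding.

In this paper we answer these questions for arbitrary finite-energy fields on a ring, with no smallness or finite-gap assumption. We know of no earlier result of this kind. In the next section we find the exact set of spin directions compatible with a given spectrum. In Section 3 we show that, near a helix, collisions of breathers reach all of this set and that no small perturbation goes appreciably beyond it. This yields sharp thresholds, which we discuss as three cases.

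## 2 The spin belt

The ferromagnet with energy $\int_0^L|S_x|^2dx$ obeys the Landau–Lifshitz equation

$$S_t=S\times S_{xx},\qquad |S|=1,\qquad S(x+L,t)=S(x,t).\tag{1}$$

A *spin field* is an $L$-periodic $H^1$ map into the unit sphere. A *solution* is a family of spin fields, locally bounded in $H^1$ as a function of $t$, with $S_t=(S\times S_x)_x$ in distributions. Global solutions exist for every initial spin field [10], and their uniqueness will not be needed. By interpolation between $H^1$ and $H^{-1}$, solutions are continuous in $(x,t)$.

Write $\mathbf S=S\cdot\sigma$, where $\sigma$ denotes the Pauli matrices. Equation (1) is the condition $U_t-V_x+[U,V]=0$ for the Lax pair [2]

$$\Phi_x=U\Phi,\quad \Phi_t=V\Phi,\qquad U=-\tfrac{i\lambda}{2}\mathbf S,\quad V=\tfrac{i\lambda^2}{2}\mathbf S+\tfrac{\lambda}{2}\mathbf S_x\mathbf S.\tag{2}$$

Let $\Phi(x,x')$ be the propagator of the first equation. The monodromy matrix is

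$$T(x,\lambda)=\Phi(x+L,x)=\Delta(\lambda)I-iN(x,\lambda)\cdot\sigma .$$

It is entire in $\lambda$, lies in $SU(2)$ for real $\lambda$, and satisfies $\|T\|\le e^{L|\operatorname{Im}\lambda|/2}$. Thus $\Delta$ and $N$ are real on the real axis, and

$$R:=1-\Delta^2=N\cdot N .$$

The function $R$ vanishes at $0$, but not identically (Lemma 2 below). If $2m$ is the order of this zero, then

$$N=\lambda^m c+O(\lambda^{m+1}),\qquad 0\ne c\in\mathbb R^3.$$

Since $T_x=[U,T]$ and $U=O(\lambda)$, neither $\Delta$ nor $c$ depends on $x$. If the magnetization $M=\int_0^LS\,dx$ is nonzero, then $m=1$ and $c=M/2$. We call two spin fields *isospectral* if they have the same $\Delta$ and $c$.

Let $\lambda_j$ be the zeros of $R$ in the upper half-plane $\mathbb C_+$, repeated according to multiplicity. Let $\beta_j\in(-\pi/2,\pi/2]$ be the argument of $\lambda_j$ modulo $\pi$, and put

$$a_j=|\beta_j|,\qquad \Gamma=\sum_j a_j .\tag{3}$$

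This sum is finite. Indeed, the curve $S$ has finite length and so omits a point of the sphere. Hence $\mathbf S=G\sigma_3G^{-1}$ for a periodic $G\in H^1$ with values in $SU(2)$. In this frame, after a periodic diagonal gauge change and a real shift of $\lambda$, the first equation in (2) is a Zakharov–Shabat system with a periodic $L^2$ potential. Its periodic and antiperiodic eigenvalues differ from the free ones by a square-summable sequence [11]. So $\sum(\operatorname{Im}\lambda_j)^2$ and $\sum|\lambda_j|^{-2}$ converge, and the Cauchy–Schwarz inequality gives $\sum\sin a_j<\infty$.

We order the zeros so that $a_1\ge a_2\ge\cdots$, and set $a_1=0$ if there are none. The *axis* of the field is $\hat e=\varepsilon c/|c|$, where the sign $\varepsilon=\pm1$ depends only on $\Delta$ and is given in Eq. (9).

**Theorem 1.** *Let $S_0$ be any spin field. Let $\mathcal B$ be the set of unit vectors whose angle $\vartheta$ with its axis satisfies*

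$$\max(0,\,2a_1-\Gamma)\;\le\;\vartheta\;\le\;\min(\pi,\,\Gamma).\tag{4}$$

*(i) Every solution starting from $S_0$ satisfies $S(x,t)\in\mathcal B$ for all $x$ and $t$.*

*(ii) Every vector in $\mathcal B$ is a value of some spin field isospectral to $S_0$.*

The number of turns of $S$ about its axis is not a topological invariant, since the curve can slip over a pole. Theorem 1 identifies when the spectrum forbids this. If

$$a_1>a_2+a_3+\cdots,\tag{5}$$

then $\Gamma<2a_1\le\pi$. The belt avoids both poles, and the winding number is conserved for all time. If (5) fails, some isospectral field has a spin on the axis. Likewise, an isospectral field containing the reversed spin $-\hat e$ exists exactly when $\Gamma\ge\pi$.

### 2.1 Conserved quantities

**Lemma 1.** *$\Delta$ and $c$ are constant along every solution.*

*Proof.* Mollify $U$ and $V$ in $x$ at scale $\delta$. The mollified pair has curvature $C^\delta=[U^\delta,V^\delta]-[U,V]^\delta$, which tends to zero in $L^2_{\rm loc}$. Variation of constants gives, for its monodromy,

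$$T^\delta_t=[V^\delta,T^\delta]+\int_x^{x+L}\Phi^\delta(x+L,z)\,C^\delta(z)\,\Phi^\delta(z,x)\,dz .$$

In the limit, $T_t=[V,T]$ in distributions. The trace gives $\Delta_t=0$. Since $V=O(\lambda)$, the coefficient of $\lambda^m$ gives $c_t=0$. ∎

### 2.2 Reading the spin from the monodromy

**Lemma 2.** *(a) If $S$ is a spin field with energy at most $E$, then as $y\to+\infty$,*

$$2|\Delta(iy)|=e^{yL/2}\bigl(1+O(1/y)\bigr),\qquad \frac{N(x,iy)}{i\Delta(iy)}\to S(x),\tag{6}$$

*with constants depending only on $E$ and $L$.*

*(b) Let $S$ be merely measurable and $L$-periodic, with $|S|\le1$. If $2|\Delta(iy)|\ge e^{yL/2}(1-C/y)$ for all large $y$, then $S$ is a spin field with energy at most $4C$.*

*Proof.* For a nonzero solution of $\psi_x=\frac y2\mathbf S\psi$, the unit vector $\nu=\psi^\dagger\sigma\psi/|\psi|^2$ satisfies

$$(\log|\psi|)_x=\tfrac y2\,S\cdot\nu,\qquad \nu_x=y\bigl(S-(S\cdot\nu)\nu\bigr).\tag{7}$$

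Put $\rho=1-S\cdot\nu$.

(a) Start at $x_0$ from a unit vector $\psi(x_0)$ with $\nu(x_0)=S(x_0)$. As long as $\rho\le1$,

$$\rho_x=-S_x\cdot(\nu-S)-y\rho(2-\rho)\le|S_x|\sqrt{2\rho}-y\rho\le\frac{|S_x|^2}{y}-\frac{y\rho}{2}.$$

For $y>E$ it follows that $\rho\le E/y$ over one period, and that $\frac y2\int\rho\,dx\le E/y$. By (7), $|\psi(x_0+L)|\ge e^{yL/2-E/y}$.

In an orthonormal basis beginning with $\psi(x_0)$, we therefore have $|T_{11}|=e^{yL/2}(1+O(1/y))$. The bound on $\|T\|$ forces $T_{12},T_{21}=O(y^{-1/2}e^{yL/2})$. Then $\det T=1$ gives $T_{22}=O(y^{-1}e^{yL/2})$. This proves the first claim. It also gives $T/(2\Delta)\to(I+\mathbf S(x_0))/2$, which is the second.

(b) Take the Floquet solution whose multiplier $\mu$ has the larger modulus. Then $\nu$ is periodic, and $|\mu|\ge2|\Delta|-1$. By (7),

$$\frac y2\int_0^L\rho\,dx=\frac{yL}{2}-\log|\mu|\le\frac{C+o(1)}{y}.$$

Also $|S-\nu|^2\le2\rho$ and $|\nu_x|\le y|S-\nu|$. Thus $\nu\to S$ in $L^2$, while $\int_0^L|\nu_x|^2dx\le4C+o(1)$. Since each $\nu$ is a periodic unit vector field, the claim follows. ∎

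### 2.3 Factorization and the two edges of the belt

For unit vectors $u_j$, define

$$b_j(\lambda)=\frac{1-\lambda/\lambda_j}{1-\lambda/\bar\lambda_j},\qquad P_j=\frac{I+u_j\cdot\sigma}{2},\qquad F_j=I+(b_j-1)P_j .$$

We have $|b_j-1|=2\sin a_j\,|\lambda|/|\lambda-\bar\lambda_j|$, which is at most $2\sin a_j$ on the positive imaginary axis. So the Blaschke–Potapov product $\Pi=\cdots F_2F_1$ converges uniformly on that half-axis, and locally uniformly away from the points $\bar\lambda_j$.

The product is contractive in $\mathbb C_+$ and unitary on $\mathbb R$, and its determinant is $B=\prod b_j$. With $\beta=\sum\beta_j$,

$$\Pi(0)=I,\qquad \Pi(i\infty)=e^{-i\beta}g,\qquad g=\cdots g_2g_1,\quad g_j=e^{-i\beta_ju_j\cdot\sigma}.\tag{8}$$

For $g\in SU(2)$, define $\angle g\in[0,\pi]$ by $\operatorname{tr}g=2\cos\angle g$. The next lemma is a special case of the known inequalities for products of conjugacy classes [12].

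**Lemma 3.** *As the $u_j$ vary, $\angle g$ takes exactly the values in the interval (4).*

*Proof.* Each $g_j$ ranges over all elements of angle $a_j$. By the spherical law of cosines, multiplying an element of angle $\gamma$ by all elements of angle $a$ gives the angles from $|\gamma-a|$ to $\pi-|\pi-a-\gamma|$.

Suppose the angles of $g_r\cdots g_1$ fill an interval $[l,h]$ with $l\le a_1\le h$, as they do for $r=1$. With $a=a_{r+1}$, the next set of angles is the interval from $\operatorname{dist}(a,[l,h])$ to $\pi-\operatorname{dist}(\pi-a,[l,h])$. Since $a\le a_1\le\pi/2$, this interval is $[\max(0,l-a),\min(\pi,h+a)]$. Induction settles finite products.

For an infinite product, $g$ depends continuously on the sequence $(u_j)$, so the set of angles is compact. It lies within Hausdorff distance $\sum_{j>r}a_j$ of the $r$th interval, and we let $r\to\infty$. ∎

Write $f^*(\lambda)=\overline{f(\bar\lambda)}$. We use Akhiezer's form of the Fejér–Riesz theorem [13]:

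> An entire function of exponential type at most $2\tau$ that is bounded and nonnegative on $\mathbb R$ equals $hh^*$, with $h$ entire of type at most $\tau$. Unless the function vanishes identically, $h$ can be chosen without zeros in $\mathbb C_+$.

Thus $R=qq^*$, where $q$ has no zeros in $\mathbb C_+$. We fix its phase by $q=|c|\lambda^m+O(\lambda^{m+1})$. By the Phragmén–Lindelöf principle, $e^{i\lambda L/2}q$ and $e^{i\lambda L/2}q^*$ are bounded by $1$ in $\mathbb C_+$. By (6) their product stays away from zero as $\lambda\to i\infty$, and hence so does each of them.

Being entire, these two functions can have no singular inner factor other than an exponential $e^{i\tau\lambda}$ with $\tau>0$, and the lower bound excludes that. Therefore $e^{i\lambda L/2}q$ is outer, $q$ is determined by $\Delta$, and $q^*/q=B$.

Now $(i\Delta/q)^2=B-q^{-2}\to e^{-2i\beta}$ as $\lambda\to i\infty$. By continuity there is a sign $\varepsilon$, depending only on $\Delta$, such that

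$$\lim_{y\to\infty}\frac{i\Delta(iy)}{q(iy)}=\varepsilon e^{-i\beta}.\tag{9}$$

*Proof of Theorem 1(i).* By Lemma 1 it suffices to consider one spin field at one point $x$. Put

$$K(\lambda)=\frac{N(x,\lambda)\cdot\sigma}{q(\lambda)} .$$

Since $|N|=|q|$ on $\mathbb R$, this matrix is analytic across the real axis and unitary on it. It is the quotient of the bounded function $e^{i\lambda L/2}N\cdot\sigma$ by an outer function, so it is contractive in $\mathbb C_+$. Moreover $K(0)=c\cdot\sigma/|c|$ and $\det K=-B$.

We remove the zeros one at a time, following Potapov [14]. Set $K_0=K$. Let $P_r$ project onto a line in $\ker K_{r-1}(\lambda_r)$, and put $K_r=K_{r-1}F_r^{-1}$. Each $K_r$ is analytic and bounded in $\mathbb C_+$ and unitary on $\mathbb R$. Hence it is contractive, and its determinant is $-\prod_{j>r}b_j$.

The limit $K\Pi^{-1}$ is a contraction with determinant $-1$, so it is unitary in $\mathbb C_+$. Being analytic, it is constant. Evaluating at $0$ gives

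$$K=\frac{c\cdot\sigma}{|c|}\,\Pi .$$

Let $\lambda\to i\infty$ and use (6), (8) and (9). The result is

$$(\hat e\cdot\sigma)\,\mathbf S(x)=g.$$

Taking the trace shows that the angle between $\hat e$ and $S(x)$ is $\angle g$. Lemma 3 now gives (4). ∎

### 2.4 Every direction in the belt occurs

We use Potapov's representation theorem [14]:

> Let $W$ be an entire $2\times2$ matrix function that is contractive in $\mathbb C_+$ and unitary on $\mathbb R$, with $W(0)=I$. Then $W(\lambda)=Y(\ell,\lambda)$ for some finite $\ell$, where $Y_x=i\lambda H(x)Y$, $Y(0,\lambda)=I$, and $H\ge0$ is measurable with $\operatorname{tr}H=1$.

The plan is to prescribe one component of $N$ and complete it to a monodromy matrix. A polynomial version of such a completion is used in quantum signal processing [15].

*Proof of Theorem 1(ii).* Given $\vartheta$ in the interval (4), use Lemma 3 to choose the $u_j$ with $\angle g=\vartheta$. Define

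$$f=\tfrac12\,\varepsilon\,q\operatorname{tr}\Pi .$$

The zeros of $q$ cancel the poles of $\Pi$, so $f$ is entire. At real points where $q\neq0$, the matrix $q\Pi/|q|$ is unitary with determinant $1$. Hence $f$ is real on $\mathbb R$ and satisfies $f^2\le R$ there. In $\mathbb C_+$ we have $|f|\le|q|$, so by reflection $f$ has type at most $L/2$. From (8) and (9),

$$f=\varepsilon|c|\lambda^m+O(\lambda^{m+1}),\qquad \frac{f(iy)}{i\Delta(iy)}\to\cos\vartheta .\tag{10}$$

Factor $R-f^2=hh^*$ by Akhiezer's theorem, and set

$$\tilde N=\Bigl(\frac{h+h^*}{2},\ \frac{h-h^*}{2i},\ f\Bigr),\qquad \tilde T=\Delta I-i\tilde N\cdot\sigma .$$

Then $\tilde T$ has type at most $L/2$, lies in $SU(2)$ on $\mathbb R$, and equals $I$ at $0$. By the Phragmén–Lindelöf principle, Potapov's theorem applies to $W=e^{i\lambda L/2}\tilde T$. Comparing determinants gives $\ell=L$.

Write $H=(I-\tilde S\cdot\sigma)/2$, so that $|\tilde S|\le1$, and extend $\tilde S$ periodically. The matrix $e^{-i\lambda x/2}Y$ solves the first equation in (2) for $\tilde S$. So $\tilde T$ is the monodromy of $\tilde S$ at $x=0$.

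Its half-trace is the original $\Delta$, which obeys (6). By Lemma 2(b), $\tilde S$ is therefore a spin field. By Lemma 2(a) and (10), $\tilde S_3(0)=\cos\vartheta$.

Finally, $\tilde N\cdot\tilde N=R$ and (10) force the leading coefficient of $\tilde N$ to be $\varepsilon|c|e_3$. So the axis of $\tilde S$ is $e_3$. A rigid rotation takes this axis to $\hat e$, and takes $\tilde S(0)$ to any prescribed vector at angle $\vartheta$ from $\hat e$. The rotated field is isospectral to $S_0$. ∎

## 3 The rogue field on a helix

The helix with $n\ge1$ turns and cone angle $0<\theta\le\pi/2$ is

$$S_h=(\sin\theta\cos\phi,\ \sin\theta\sin\phi,\ \cos\theta),\qquad \phi=kx-k^2t\cos\theta,\quad k=\frac{2\pi n}{L}.$$

The background of [5] is the planar case $\theta=\pi/2$. Put $s=(\sin\theta,0,\cos\theta)$ and $D=e^{-i\phi\sigma_3/2}$. Substitution shows that (2) is solved by

$$\Phi_h=D\,e^{-\frac i2\xi\,w\cdot\sigma},\qquad w=\lambda s-ke_3,\qquad \xi=x-(\lambda+k\cos\theta)t .\tag{11}$$

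Hence $R=\sin^2(Lp/2)$, where $p^2=w\cdot w=\lambda^2-2k\lambda\cos\theta+k^2$. This is the familiar one-cut spectrum; see, for example, [16].

In $\mathbb C_+$ there is a simple zero at $ke^{i\theta}$. There is also a double zero for each modulationally unstable mode $1\le j<n\sin\theta$, located at

$$\mu_j=k\Bigl(\cos\theta+i\sqrt{\sin^2\theta-j^2/n^2}\Bigr),\qquad \theta_j:=\arg\mu_j=\arccos\frac{\cos\theta}{\sqrt{1-j^2/n^2}} .$$

Since $\theta_j\le\theta$, we have

$$a_1=\theta,\qquad \Gamma=\theta+2\sum_{1\le j<n\sin\theta}\theta_j .\tag{12}$$

**Theorem 2.** *Suppose $(n,\theta)\ne(1,\pi/2)$. Let $\mathcal B_h$ be the belt (4) about $e_3$, with the values (12).*

*(i) For every $\eta>0$ there is $\delta>0$ with the following property. Every solution that starts within $H^1$ distance $\delta$ of the helix takes its values within distance $\eta$ of $\mathcal B_h$, for all $x$ and $t$.*

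*(ii) For every $\delta>0$, each vector in $\mathcal B_h$ is taken at some later time by a smooth solution that starts within $H^1$ distance $\delta$ of the helix.*

*Proof of (ii).* We use the standard dressing transformation [2]. Let $\psi$ solve (2) at $\lambda=\mu\in\mathbb C_+$, and put $u=\psi^\dagger\sigma\psi/|\psi|^2$. Form the factor $F$ of Section 2.3 from $\mu$ and $u$. Then $F\Phi$ solves (2) for the new solution $F(\infty)\mathbf SF(\infty)^{-1}$. By (8), dressing rotates each spin about the moving axis $u(x,t)$ through the fixed angle $2\arg\mu$. For $\theta=\pi/2$ and imaginary $\mu$, it gives the breathers discussed in [5].

Dress the helix successively at $\mu_1,\mu_2,\dots$, using

$$\psi_j=F_{j-1}(\mu_j)\cdots F_1(\mu_j)\,\Phi_h(\mu_j)v_j,\qquad 0\neq v_j\in\mathbb C^2 .$$

At $\mu_j$ we have $p=2\pi j/L$, so $\Phi_h(\mu_j)$ is periodic up to sign. All the factors are therefore periodic, and so is the resulting multi-breather. Its monodromy is that of the helix conjugated by a matrix equal to $I$ at $\lambda=0$. It is thus isospectral to the helix, and has the same magnetization.

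The matrices acting on $v_j$ are invertible, so the axes $u_j(0,0)$ can be chosen freely, one after another. A rotation through $2\theta_j\le\pi$ about a suitable axis moves a unit vector to any prescribed point within angular distance $2\theta_j$. Hence $S(0,0)$ can be any point of the cap of radius $2\sum\theta_j=\Gamma-\theta$ about $s$. The polar angles in this cap are exactly those in $\mathcal B_h$.

It remains to follow the solution backwards in time. In the frame rotating with $D$, the dressed spin is a smooth function of the complex lines spanned by the vectors $e^{-i\xi w\cdot\sigma/2}v_j$, evaluated at $\lambda=\mu_j$. There $w\cdot\sigma$ has the real eigenvalues $\pm2\pi j/L$, while $\operatorname{Im}\xi=-t\operatorname{Im}\mu_j$. So as $t\to-\infty$ each line converges to a fixed eigenline, uniformly with all $x$-derivatives.

The spin in the rotating frame therefore tends to a constant vector $s'$. Conservation of $M$ gives $s'_3=\cos\theta$. After a shift of time and a rotation about $e_3$, the solution starts as close to the helix as we wish. The helix is invariant under a translation combined with a rotation about $e_3$, and this symmetry adjusts the azimuth of the attained value. ∎

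*Proof of (i).* If $\theta=\pi/2$ and $n\ge2$, then $\mathcal B_h$ is the whole sphere. So let $\theta<\pi/2$, in which case $M=L\cos\theta\,e_3\ne0$.

The belt of Theorem 1 is either $\mathcal B_h$ or $-\mathcal B_h$. It contains $\mathcal B_h$, because the multi-breathers are isospectral to the helix. It therefore equals $\mathcal B_h$.

Suppose (i) fails. Then there are solutions $S^{(r)}$ whose initial data converge to the helix, with values $S^{(r)}(x_r,t_r)$ at distance greater than $\eta$ from $\mathcal B_h$. Lemmas 1 and 2 bound the energies of the fields $S^{(r)}(\cdot+x_r,t_r)$ uniformly in $r$. A subsequence thus converges uniformly to a spin field.

Both $\Delta$ and $M$ are conserved, and both are continuous under uniform convergence. So the limit is isospectral to the helix. Its value at $0$ lies outside $\mathcal B_h$, which contradicts Theorem 1. ∎

Now fix $n\ge2$. Define the *slip angle* $\theta_s$ by

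$$\cos\frac{\theta_s}{2}=\frac{\sqrt{1-n^{-2}}+\sqrt{9-n^{-2}}}{4}.\tag{13}$$

Equivalently, $\cos\theta_s=\sqrt{1-n^{-2}}\cos(\theta_s/2)$, which says that $2\theta_1=\theta$ at $\theta=\theta_s$. Since $\cos\theta/\cos(\theta/2)$ is decreasing, $2\theta_1>\theta$ holds exactly for $\theta>\theta_s$. With $z=\cos^2(\theta_s/2)\in(\frac12,1)$, the same equation gives

$$n^2\sin^2\theta_s=\frac{4z^2}{4z-1}\in\Bigl(1,\frac43\Bigr).\tag{14}$$

So exactly one mode is unstable at $\theta_s$, and $\Gamma=2\theta_s<\pi$ there.

The sum $\Gamma$ increases continuously and strictly with $\theta$, from $0$ to $(2n-1)\pi/2$. We define the *reversal angle* $\theta_r>\theta_s$ as the unique root of $\Gamma=\pi$. These two angles separate three cases.

### 3.1 Case i: $\theta<\theta_s$ — protected winding

If $n\sin\theta\le1$, the belt is the single circle $\vartheta=\theta$. Small perturbations then stay near the original cone for all time.

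For $\arcsin(1/n)<\theta<\theta_s$ the helix is unstable, and the belt $|\vartheta-\theta|\le2\theta_1$ has positive width. It still avoids both poles. By Theorem 2(i), *every sufficiently small perturbation keeps the winding number $n$ about $e_3$ for all time*, despite the instability. By (14), $\theta_s\sim2/(\sqrt3\,n)$ for large $n$.

### 3.2 Case ii: $\theta_s\le\theta<\theta_r$ — phase slips

The belt is now the cap $\vartheta\le\Gamma<\pi$. Arbitrarily small perturbations can bring a spin to $e_3$, but sufficiently small ones keep all spins away from $-e_3$. We show that for $\theta>\theta_s$ the winding number really changes.

Dress once at $\mu_1$, with $v=(1,i)^T$. We have $(w\cdot\sigma)v=(\lambda e^{i\theta}-k)\bar v$, and

$$\mu_1e^{i\theta}-k=\frac{ik\kappa}{n}\,e^{i\theta},\qquad \kappa=n\sin\theta+\sqrt{n^2\sin^2\theta-1}>0.$$

At $t=0$, Eq. (11) therefore gives

$$D^{-1}\psi=\cos(\pi x/L)\,v+\kappa\sin(\pi x/L)\,e^{i\theta}\bar v .$$

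In the rotating frame the axis of the dressing is $u=\cos\varphi\,e_2+\sin\varphi\,s$, where $\tan(\varphi/2)=\kappa\tan(\pi x/L)$. The angle $\varphi$ increases from $0$ to $2\pi$ around the ring.

Rotate $s$ about $u$ through $2\theta_1$. The second component of the result is $\sin^2\theta_1\sin2\varphi$, which vanishes at $\varphi=0,\frac\pi2,\pi,\frac{3\pi}2$. At these four points the first component equals, respectively,

$$\sin(\theta+2\theta_1),\qquad \sin\theta,\qquad \sin(\theta-2\theta_1),\qquad \sin\theta .$$

The second component is increasing at $\varphi=0$ and $\varphi=\pi$, so any crossing of the negative first axis is clockwise. The winding number at $t=0$ is therefore

$$n-\mathbf 1_{\{2\theta_1>\theta\}}-\mathbf 1_{\{\theta+2\theta_1>\pi\}}.\tag{15}$$

This holds unless $2\theta_1=\theta$ or $\theta+2\theta_1=\pi$, in which case a spin lies on the axis. For $\theta_s<\theta<\theta_r$, expression (15) equals $n-1$. As shown above, this solution starts arbitrarily close to the helix.

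### 3.3 Case iii: $\theta\ge\theta_r$ — the reversal field

The belt is now the whole sphere. *Arbitrarily small perturbations can drive a spin to $-e_3$ if and only if $\theta\ge\theta_r$.* For the planar helix, (15) gives $n-2$, which is the belt trick of [6].

For $n=2$ there is only one unstable mode, and $\Gamma=\pi$ reduces to

$$\sin\frac{\theta_r}{2}=\frac{\sqrt{35}-\sqrt3}{8}.$$

Instability, slip and reversal then set in at $30^\circ$, about $34.1^\circ$ and about $63.1^\circ$.

For general $n$, write $\Gamma=\sum_{j\in\mathbb Z}\alpha(j)$, where $\alpha(\tau)=\arccos\bigl(\cos\theta/\sqrt{1-\tau^2/n^2}\bigr)$ for $|\tau|<n\sin\theta$, and $\alpha=0$ otherwise. This even function decreases in $|\tau|$ from the value $\theta$. So the sum differs from its integral by at most $\theta$. Integrating over level sets and substituting $\sin a=\sin\theta\sin\chi$,

$$\int_{\mathbb R}\alpha\,d\tau=2n\int_0^\theta\sqrt{1-\frac{\cos^2\theta}{\cos^2a}}\;da=2n\int_0^{\pi/2}\Bigl(1-\frac{\cos^2\theta}{1-\sin^2\theta\sin^2\chi}\Bigr)d\chi=\pi n(1-\cos\theta).$$

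Consequently

$$\bigl|\,n(1-\cos\theta_r)-1\,\bigr|\le\frac{\theta_r}{\pi},\qquad \theta_r\sim\sqrt{2/n}\quad(n\to\infty).\tag{16}$$

To leading order, reversal becomes possible when the magnetization deficit $L-|M|$ reaches one wavelength $L/n$ of the helix.

For large $n$ this is a collective effect. A single breather tilts a spin to at most $\theta+2\theta_j\le3\theta$, which is small near $\theta_r$. The reversal is produced by a collision of about $\sqrt{2n}$ breathers.

## 4 Conclusion

We have found the exact range of the spin direction for every finite-energy spectrum of the Heisenberg ring. It is the belt (4). It bounds every solution for all time, and it gives the criterion (5) for conservation of the winding number.

For a general spectrum the belt is filled by the isospectral fields, and we do not claim that a single trajectory visits all of it. Near a helix the statement is dynamical: arbitrarily small perturbations reach every direction in the belt, and sufficiently small ones stay arbitrarily close to it. A helix with many turns becomes unstable at cone angle about $1/n$. It can lose its winding beyond about $2/(\sqrt3\,n)$, and it can reverse locally only beyond about $\sqrt{2/n}$. How long a typical perturbation takes to approach the edge of the belt is not addressed here.
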